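\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{pdef}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pf}[1]{\addvspace{0.1in}\textit{Proof} of \textbf{Theorem \ref{#1}}:}

\title{Strong unimodality for free convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the point masses are the only probability measures on $\R$ whose free additive convolution with every unimodal law is unimodal. This answers a question of Hasebe and Ueda. One explicit unimodal law serves as a test: every small nondegenerate free perturbation of it has many modes. The point masses are also the only such measures for free multiplicative convolution on the positive half-line. On the unit circle, in contrast, all high free convolution powers of a nondegenerate law preserve unimodality, and the free unitary Brownian motion does so at time $t$ if and only if $t\geq 4$. Finally, we find the optimal time after which a free Brownian motion is unimodal for all initial laws supported in a given interval.
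\end{abstract}
\maketitle

\section{Introduction}
Recall that a probability measure $\mu$ on $\R$ is \emph{strongly unimodal} if the classical convolution $\mu*\nu$ is unimodal whenever $\nu$ is. By Ibragimov's theorem \cite{Ib}, these measures are the point masses and the laws with a log-concave density. Other classical theorems on unimodality have counterparts for the free additive convolution $\boxplus$. For example, see \cite{HaT} for the free gamma laws, \cite{HT} for the free version of Yamazato's theorem on selfdecomposable laws, and \cite{HS} for free L\'evy processes.

This paper is concerned with the free counterpart of Ibragimov's theorem. Following Hasebe and Ueda \cite{HU1}, a measure $\mu$ is called \emph{freely strongly unimodal} if it has the following \emph{property} (U):
\begin{enumerate}
\item[(U)] The measure $\mu\boxplus\nu$ is unimodal for every unimodal probability measure $\nu$.
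\end{enumerate}
They showed that the semicircle law does not have this property, and deduced from the free central limit theorem that no nondegenerate law of finite variance has it. They asked whether any nondegenerate law has it \cite[Problem 3.11]{HU1}. Property (U) also makes sense for the free multiplicative convolution $\boxtimes$ on the positive half-line and on the unit circle. In these two settings it is known to fail for the free multiplicative Brownian motions at sufficiently small times, see \cite[Theorem 4.9]{HUW} and \cite{HU2}.

We answer the question of \cite{HU1} in the negative, with no assumption on the tails of $\mu$. In fact, Theorem \ref{line} exhibits one unimodal law $\nu$ such that the number of modes of $\mu_n\boxplus\nu$ tends to infinity for \emph{every} sequence of nondegenerate laws $\mu_n$ converging weakly to $\delta_0$. Theorem \ref{half} shows that only point masses have property (U) on the half-line. On the circle the answer is positive. By Theorem \ref{powers}, all high powers $\mu^{\boxtimes n}$ of a nondegenerate law have property (U), and by Theorem \ref{four} the law of the free unitary Brownian motion at time $t$ has it exactly when $t\geq4$. Finally, Theorem \ref{constant} determines the optimal constant for large time unimodality, which is Problem 3.3 of \cite{HU1}.

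Our main tool is the inversion method of Huang and Wang \cite{HW}, which has its origin in \cite{BV93,Bi1,BB05}. For a freely infinitely divisible $\mu$ with Voiculescu transform $\varphi_\mu$, they invert the map
\[H(z)=z+\varphi_\mu(F_\nu(z))\]
and read the density of $\mu\boxplus\nu$ from the curve on which $H$ is real. We apply this to measures that need not be infinitely divisible. When $\mu$ is close to a point mass, $\varphi_\mu$ is defined on a large compact subset of the upper half-plane and has negative imaginary part there. The same map $H$ can then be inverted across an interval on which $\nu$ has constant density. To first order, the new density depends on $\mu$ only through a positive harmonic function, and Harnack's inequality controls all such functions at once. For the Brownian motions we use the global inversion theorem of \cite{HW} directly, together with the level set approach to unimodality of \cite{HaT,HU1,HU2}.

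Section 2 contains the background material. The results are stated in Section 3, along with examples, and they are proved in Section 4.

\section{Preliminaries}
\subsection{Integral transforms}
We write $\PP_X$ for the set of Borel probability measures on $X$, where $X$ is $\R$, $\R_+=(0,\infty)$, or $\T=\R/2\pi\mathbb{Z}$. The group $\T$ is identified with the unit circle, and densities on $\T$ are taken relative to the Haar measure $d\theta/2\pi$. A measure is \emph{degenerate} if it is a point mass. The dilation of $\mu\in\PP_\R$ by $L>0$ is denoted by $D_L\mu$.

For $\mu\in\PP_\R$ and $z$ in the upper half-plane $\C^+$, put
\[G_\mu(z)=\int_\R\frac{d\mu(s)}{z-s},\qquad F_\mu(z)=\frac1{G_\mu(z)}.\]
If $\mu$ is nondegenerate, then $\Im F_\mu(z)>\Im z$. If $G_\mu$ continues analytically through an open interval, then $\mu$ has the density $-\Im G_\mu/\pi$ on that interval. We use subordination in the following form.

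\begin{prop}[\cite{BB07}]\label{sub}
Let $\mu,\nu\in\PP_\R$ and $z\in\C^+$. The system
\[F_\nu(\zeta_1)=F_\mu(\zeta_2)=\zeta_1+\zeta_2-z\]
has exactly one solution $\zeta_1,\zeta_2\in\C^+$, and the common value is $F_{\mu\boxplus\nu}(z)$.
\end{prop}

For $\mu\in\PP_{\R_+}$, let $\widetilde\mu$ be its push-forward under the logarithm, and put
\[M_\mu(\zeta)=\int_\R\frac{d\widetilde\mu(s)}{1+e^{s-\zeta}},\qquad|\Im\zeta|<\pi.\]
We have $M_\mu(\zeta)=wG_\mu(w)$ with $w=-e^\zeta$. Hence, if $M_\mu$ continues analytically through a segment of the line $\Im\zeta=\pi$, then $\widetilde\mu$ has the density $\Im M_\mu(x+i\pi)/\pi$ on the corresponding interval. The map $M_\mu$ is an increasing analytic diffeomorphism from $\R$ onto $(0,1)$, and the function
\[\ell_\mu(m)=M_\mu^{-1}(m)-\log\frac m{1-m},\qquad0<m<1,\]
equals $-\log S_\mu(m-1)$, where $S_\mu$ is the $S$-transform. The identity $S_{\mu\boxtimes\nu}=S_\mu S_\nu$ of \cite{BV93} therefore reads
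\begin{equation}\label{Sid}
M_{\mu\boxtimes\nu}\bigl(\zeta+\ell_\mu(M_\nu(\zeta))\bigr)=M_\nu(\zeta),\qquad\zeta\in\R.
\end{equation}
If $\mu$ is nondegenerate, the strict concavity of $x(1-x)$ gives $M_\mu'<M_\mu(1-M_\mu)$ on $\R$. Thus $\ell_\mu'>0$ on $(0,1)$.

For $\mu\in\PP_\T$, put $m_k(\mu)=\int e^{-iks}\,d\mu(s)$ and
\[\psi_\mu(\xi)=\sum_{k\geq1}m_k(\mu)\xi^k,\qquad\eta_\mu(\xi)=\frac{\psi_\mu(\xi)}{1+\psi_\mu(\xi)},\qquad|\xi|<1.\]
One has $|\eta_\mu(\xi)|\leq|\xi|$ and
\begin{equation}\label{poisson}
1+2\Re\psi_\mu(e^{-y+i\theta})=(P_y*\mu)(\theta),\qquad P_y(\theta)=\frac{\sinh y}{\cosh y-\cos\theta}.
\end{equation}
When $m_1(\mu)\neq0$, the function $\Sigma_\mu(w)=\eta_\mu^{-1}(w)/w$ is analytic near $0$ and $\Sigma_\mu(0)=1/m_1(\mu)$. If also $m_1(\nu)\ne0$, then $\Sigma_{\mu\boxtimes\nu}=\Sigma_\mu\Sigma_\nu$ by \cite{Vo}. Equivalently,
\begin{equation}\label{Sigid}
\psi_{\mu\boxtimes\nu}\bigl(\xi\,\Sigma_\mu(\eta_\nu(\xi))\bigr)=\psi_\nu(\xi)\qquad\text{for $\xi$ near $0$}.
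\end{equation}
The convolution $\mu\boxtimes\nu$ is the Haar measure if one of the factors is, or if $m_1(\mu)=m_1(\nu)=0$.

\subsection{Unimodality and modes}
A measure in $\PP_\R$ is \emph{unimodal} if it has the form $c\,\delta_\beta+p(x)\,dx$, with $p$ nondecreasing on $(-\infty,\beta)$ and nonincreasing on $(\beta,\infty)$. A measure in $\PP_\T$ is unimodal if it has the form $c\,\delta_\beta+p(\theta)\,d\theta/2\pi$, with $p$ nondecreasing on $(\alpha,\beta)$ and nonincreasing on $(\beta,\alpha+2\pi)$ for some $\alpha\leq\beta\leq\alpha+2\pi$. On $\R_+$ we use the \emph{log-unimodality} of \cite{HUW}, that is, the unimodality of $\widetilde\mu$. A continuous density $p$ on $\R$ or $\T$ is unimodal if and only if the set $\{p>y\}$ is connected for every $y>0$.

\begin{pdef}
For $\kappa$ in $\PP_\R$ or $\PP_\T$, the \emph{number of modes} $N(\kappa)$ is the supremum of the integers $n$ with the following property. There are points
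\[u_0<v_1<u_1<\dots<v_n<u_n\]
(with $u_n\leq u_0+2\pi$ in the case of $\T$) near each of which $\kappa$ has a continuous density $p$, and $p(v_j)>\max\{p(u_{j-1}),p(u_j)\}$ for $1\leq j\leq n$.\qed
\end{pdef}

A measure with $N(\kappa)\geq2$ is not unimodal. If the density of $\kappa$ is continuous everywhere, then it has at least $N(\kappa)$ local maxima.

\subsection{Global inversion}
Let $a\in\R$, let $\rho\neq0$ be a finite positive measure on $\R$, and consider
\begin{equation}\label{Hform}
H(z)=a+z+\int_\R\frac{1+sz}{z-s}\,d\rho(s),\qquad z\in\C^+.
\end{equation}
Then $\Im H(x+iy)=y\,[1-I(x,y)]$, where
\[I(x,y)=\int_\R\frac{1+s^2}{(x-s)^2+y^2}\,d\rho(s).\]
Define $f(x)=\inf\{y>0:I(x,y)<1\}$. Since $I$ is continuous and strictly decreasing in $y$, we have for $y>0$
\begin{equation}\label{level}
f(x)>y\iff I(x,y)>1,\qquad f(x)<y\iff I(x,y)<1.
\end{equation}

\begin{prop}[{\cite[Proposition 3.1]{HW}}]\label{global}
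The function $f$ is continuous, and $H$ maps $\Omega=\{x+iy:y>f(x)\}$ conformally onto $\C^+$. The map $H|_\Omega$ and its inverse $\omega$ extend continuously to the boundaries. The function $h(x)=H(x+if(x))$ is an increasing homeomorphism of $\R$, and $\omega(h(x))=x+if(x)$.
\end{prop}

We record two known density formulas in this notation.

\begin{exam}[Free Brownian motion \cite{Bi1}]\label{exBM}
Let $\gamma_t$ be the centered semicircle law of variance $t>0$, and let $\nu\in\PP_\R$. For $H=\id+tG_\nu$ one has
\[I(x,y)=t\int_\R\frac{d\nu(s)}{(x-s)^2+y^2}.\]
The measure $\gamma_t\boxplus\nu$ has a continuous density, whose value at $h(x)$ is $f(x)/\pi t$.\qed
\end{exam}

\begin{exam}[Free unitary Brownian motion \cite{Zh}]\label{exUBM}
Let $\lambda_t\in\PP_\T$ be the law with $\Sigma_{\lambda_t}(w)=\exp\bigl(\frac t2\frac{1+w}{1-w}\bigr)$, and let $\nu\in\PP_\T$ satisfy $m_1(\nu)\neq0$. The map
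\[H(z)=z+\frac t2\int_\T\cot\frac{z-s}2\,d\nu(s)=z-\frac{it}2\bigl(1+2\psi_\nu(e^{iz})\bigr)\]
has the form \eqref{Hform} and commutes with translation by $2\pi$. Here
\[I(x,y)=\frac t{2y}\,(P_y*\nu)(x).\]
Put $\kappa=\lambda_t\boxtimes\nu$. By \eqref{Sigid}, $\psi_\kappa(e^{iH(z)})=\psi_\nu(e^{iz})$ for large $\Im z$, and hence on all of $\Omega$. So \eqref{poisson} gives $(P_y*\kappa)(x)=\frac2t[\Im\omega(x+iy)-y]$. Letting $y\to0$, we see that $\kappa$ has a continuous density, whose value at $h(x)$ is $2f(x)/t$.\qed
\end{exam}

\section{Main Results and Examples}
\subsection{The real line}
Our test measures are built from the staircase
\begin{equation}\label{stair}
\Theta=\sum_{k\geq1}\epsilon_k\mathbf 1_{(0,s_k)},\qquad s_k=4^{-k},\quad\epsilon_k=4^{-k-1}.
\end{equation}
Note that $\sum_k\epsilon_k=1/12$. Let $\nu_*$ be the probability measure on $(0,1)$ with density $c\,(1+\Theta)$, where $c$ is the normalizing constant. This density is nonincreasing on $(0,1)$, so $\nu_*$ is unimodal.

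\begin{thm}\label{line}
Let $\mu_n\in\PP_\R$ be nondegenerate measures converging weakly to $\delta_0$. Then
\[\lim_{n\to\infty}N(\mu_n\boxplus\nu_*)=\infty.\]
\end{thm}

For any $\mu\in\PP_\R$, the measures $D_{1/L}\mu$ converge weakly to $\delta_0$ as $L\to\infty$, and $\mu\boxplus D_L\nu_*=D_L(D_{1/L}\mu\boxplus\nu_*)$. We obtain the answer to \cite[Problem 3.11]{HU1}.

\begin{cor}\label{noU}
If $\mu\in\PP_\R$ is nondegenerate, then $N(\mu\boxplus D_L\nu_*)\to\infty$ as $L\to\infty$. Consequently, a measure on $\R$ is freely strongly unimodal if and only if it is a point mass.
\end{cor}

\begin{exam}[Free L\'evy processes]
Let $(\mu_t)_{t\geq0}$ be the marginal laws of a free L\'evy process that is not a pure drift. Theorem \ref{line} shows that $N(\mu_t\boxplus\nu_*)\to\infty$ as $t\to0^+$. Thus every such process started from $\nu_*$ fails to be unimodal at all small positive times. A classical Brownian motion started from $\nu_*$ is unimodal at all times, by Ibragimov's theorem.\qed
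\end{exam}

\textbf{Remark.} The test measure cannot be replaced by a log-concave one. If $\nu$ is log-concave, then the function $I(\cdot,y)$ of Example \ref{exBM} is unimodal by Ibragimov's theorem, since it is a multiple of the convolution of $\nu$ with a Cauchy density. By \eqref{level}, $\gamma_t\boxplus\nu$ is then unimodal for all $t>0$. This is the argument used in \cite{HU1} for symmetric unimodal $\nu$.\qed

\subsection{The positive half-line}
A measure $\mu\in\PP_{\R_+}$ has property (U) if $\mu\boxtimes\nu$ is log-unimodal for every log-unimodal $\nu$. Such measures are called $\boxtimes$-strongly log-unimodal in \cite{HUW}. Dilations of $\widetilde\mu$ do not respect $\boxtimes$, so the scaling argument for Corollary \ref{noU} is not available. Instead, we keep the staircase fixed and move most of the mass far away from it. Let
\[b(s)=1\quad(s<0),\qquad b(s)=2+\Theta(s)\quad(s>0).\]
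For $L\geq1$, define $\nu_L\in\PP_{\R_+}$ by requiring that $\widetilde\nu_L$ have the density $b/Z_L$ on $(-2L,L)$, where $Z_L$ is the normalizing constant. Each $\nu_L$ is log-unimodal.

\begin{thm}\label{half}
Let $\mu\in\PP_{\R_+}$ be nondegenerate, and put $\kappa_L=\mu\boxtimes\nu_L$. Then $N(\widetilde\kappa_L)\to\infty$ as $L\to\infty$. Consequently, a measure on $\R_+$ has property \emph{(U)} if and only if it is a point mass.
\end{thm}

In particular, the law of the free positive multiplicative Brownian motion fails to have property (U) at every time $t>0$.

\subsection{The unit circle}
A measure $\mu\in\PP_\T$ has property (U) if $\mu\boxtimes\nu$ is unimodal for every unimodal $\nu\in\PP_\T$. The point masses and the Haar measure are trivial examples. There are many others.

\begin{thm}\label{powers}
If $\mu\in\PP_\T$ is nondegenerate, then $\mu^{\boxtimes n}$ has property \emph{(U)} for all sufficiently large $n$.
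\end{thm}

When $m_1(\mu)\neq0$, none of these powers is a point mass or the Haar measure. For the free unitary Brownian motion, the transition can be located exactly.

\begin{thm}\label{four}
The measure $\lambda_t$ has property \emph{(U)} if and only if $t\geq4$. If $0<t<4$, then $N(\lambda_t\boxtimes\nu)$ is unbounded as $\nu$ ranges over the unimodal measures on $\T$.
\end{thm}

\textbf{Remarks.} The value $t=4$ is also the time at which the support of $\lambda_t$ becomes the whole circle \cite{Bi2}. We do not obtain a description of all measures on $\T$ with property (U).\qed

\subsection{Unimodality at large times}
Suppose that $\nu\in\PP_\R$ is supported in an interval of length $D>0$. It was shown in \cite{HU1} that $\gamma_t\boxplus\nu$ is unimodal for $t\geq4D^2$, and Problem 3.3 there asks for the best constant in place of $4$. The best constant is $1$.

\begin{thm}\label{constant}
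The measure $\gamma_t\boxplus\nu$ is unimodal for all $t\geq D^2$. This fails if $D^2$ is replaced by $CD^2$ with $C<1$.
\end{thm}

\section{The Proofs}
\subsection{Inversion near the identity}
The following lemma replaces Proposition \ref{global} when $\mu$ is not infinitely divisible.

\begin{lem}\label{local}
Let $U,U'\subset\C$ be bounded open sets with $\overline{U'}\subset U$. Let $H_n$ be analytic on $U$, with $H_n\to\id$ uniformly.
\begin{enumerate}
\item For large $n$ and every $z\in U'$, the equation $H_n(\zeta)=z$ has exactly one solution $\zeta=\omega_n(z)$ in $U$. The map $\omega_n$ is analytic, and $\omega_n\to\id$ uniformly on $U'$.
\item Suppose that $H_n=\id+d_n\Psi_n$ with $0<d_n\to0$, and that $\Psi_n\to\Psi$ and $g_n\to g$ uniformly on $U$, all these functions being bounded and analytic. Then, uniformly on $U'$,
\[g_n\circ\omega_n=g_n-d_n\,g'\Psi+o(d_n).\]
\end{enumerate}
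\end{lem}

\begin{proof}
Let $2r$ be the distance from $U'$ to $\C\setminus U$, and suppose that $\sup_U|H_n-\id|<r$. Every solution lies within $\sup_U|H_n-\id|$ of $z$. Rouch\'e's theorem on the circle $|\zeta-z|=r$ shows that there is exactly one, and that it is simple. This proves (1). In (2) we have $\omega_n-\id=-d_n\Psi_n\circ\omega_n=-d_n\Psi+o(d_n)$. The assertion follows from Taylor's formula for $g_n$ and the Cauchy estimates.
\end{proof}

We fix some notation for the staircase \eqref{stair}. For $k\geq2$, the function $\Theta$ is constant on $J_k=(s_k,s_{k-1})$. The intervals $J_k$ move to the left as $k$ grows, and the value of $\Theta$ on $J_k$ increases strictly. The point $x_k=2s_k$ lies in $J_k$, tends to $0$, and satisfies
\begin{equation}\label{dist}
|x_k-s_j|\geq x_k/2\qquad\text{for all }j\geq1.
\end{equation}

\subsection{The real line}\indent\par
\pf{line} \emph{Step 1: the test measure.} Write $G=G_{\nu_*}$, and let $p_k\geq c$ be the value of the density of $\nu_*$ on $J_k$. We have
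\[G'(z)=c\Bigl[\frac{13/12}{z}-\sum_{j\geq1}\frac{\epsilon_j}{z-s_j}-\frac1{z-1}\Bigr].\]
Thus $G$ continues analytically from $\C^+$ through $J_k$. On $J_k$ the derivative $G'$ is real and $\Im G=-\pi p_k$. By \eqref{dist}, as $k\to\infty$,
\[x_k|G'(x_k)|\leq c\Bigl(\frac{13}{12}+\frac2{12}\Bigr)+o(1),\qquad-x_k^2G''(x_k)\geq c\Bigl(\frac{13}{12}-\frac4{12}\Bigr)-o(1).\]
Since $3\pi/4>(5/4)^2$, there is a $k_0\geq2$ such that
\begin{equation}\label{key}
-G''(x_k)>\frac{G'(x_k)^2}{\pi p_k},\qquad k\geq k_0.
\end{equation}

\emph{Step 2: normalizing the perturbation.} It suffices to show that every subsequence of $(\mu_n)$ has a further subsequence along which $N(\mu_n\boxplus\nu_*)\to\infty$. We may therefore pass to subsequences freely.

The maps $F_{\mu_n}$ converge to $\id$ locally uniformly on $\C^+$. By Lemma \ref{local} (1), for large $n$ there are discs $B_n\subset\C^+$ increasing to $\C^+$, and analytic functions $\varphi_n$ on $B_n$, such that $\sup_{B_n}|\varphi_n|\to0$ and
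\[w+\varphi_n(w)\in\C^+,\qquad F_{\mu_n}(w+\varphi_n(w))=w,\qquad w\in B_n.\]
Because $\mu_n$ is nondegenerate, $\Im\varphi_n<0$. Translating $\mu_n$ adds a real constant to $\varphi_n$ and does not change $N(\mu_n\boxplus\nu_*)$. So we may assume that $\varphi_n(i)=-id_n$, where $0<d_n\to0$.

The functions $\varphi_n/d_n$ take values in the lower half-plane $\C^-$ and equal $-i$ at $i$. By Montel's theorem, we may assume that they converge locally uniformly to an analytic map $\phi:\C^+\to\C^-$. The function
\[A(w)=-\Im\phi(1/w),\qquad w\in\C^-,\]
is positive and harmonic. Harnack's inequality for the half-plane gives
\begin{equation}\label{harnack}
|\nabla A(w)|\leq\frac{A(w)}{|\Im w|}.
\end{equation}

\emph{Step 3: inversion across a step.} Fix $k\geq k_0$. Choose a disc $U$ centered at $x_k$, so small that $\overline U\cap\R\subset J_k$ and the continuation of $G$ maps $\overline U$ into $\C^-$. Let $U'$ be the concentric disc of half the radius. For large $n$, put
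\[H_n(z)=z+\varphi_n(1/G(z)),\qquad z\in U.\]
Lemma \ref{local} applies with $g_n=G$ and $\Psi=\phi\circ(1/G)$. We claim that, for large $n$,
\begin{equation}\label{ident}
G_{\mu_n\boxplus\nu_*}=G\circ\omega_n\qquad\text{on }U'\cap\C^+.
\end{equation}
Let $z$ vary in a fixed disc whose closure lies in $U'\cap\C^+$. For large $n$, the point $\zeta_1=\omega_n(z)$ belongs to $\C^+$. Put $w=F_{\nu_*}(\zeta_1)$ and $\zeta_2=w+\varphi_n(w)\in\C^+$. Then $F_{\mu_n}(\zeta_2)=w$, and $H_n(\zeta_1)=z$ means that $\zeta_1+\zeta_2-z=w$. Proposition \ref{sub} gives $w=F_{\mu_n\boxplus\nu_*}(z)$. This proves \eqref{ident} on the disc, and the identity theorem extends it to $U'\cap\C^+$.

It follows that $\mu_n\boxplus\nu_*$ has the analytic density $q_n=-\Im(G\circ\omega_n)/\pi$ on $U'\cap\R$. Since $G'$ is real there, Lemma \ref{local} (2) yields
\begin{equation}\label{expand}
q_n(x)=p_k+\frac{d_n}\pi W(x)+o(d_n),\qquad W(x)=-A(G(x))\,G'(x).
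\end{equation}
By \eqref{harnack} and \eqref{key},
\[W'(x_k)\geq A(G(x_k))\Bigl[-G''(x_k)-\frac{G'(x_k)^2}{\pi p_k}\Bigr]>0.\]
Hence there is a point $x_k'>x_k$ in $U'\cap\R$ with $W(x_k')>W(x_k)$.

\emph{Step 4: counting the modes.} Fix $m\geq1$ and apply Step 3 for $k_0\leq k\leq k_0+m$. Let $k_0<k\leq k_0+m$. By \eqref{expand}, $q_n(x_k')>q_n(x_k)$ for large $n$. We also have $q_n(x_k')>q_n(x_{k-1})$ for large $n$, because the two sides tend to $p_k$ and $p_{k-1}<p_k$. The points
\[x_{k_0+m}<x'_{k_0+m}<x_{k_0+m-1}<\dots<x'_{k_0+1}<x_{k_0}\]
now show that $N(\mu_n\boxplus\nu_*)\geq m$ for large $n$.\qed

\subsection{The positive half-line}\indent\par
\pf{half} Write $M_L=M_{\nu_L}$ and $\ell=\ell_\mu$, and let $b_k$ be the value of $b$ on $J_k$. As $L\to\infty$, we have $Z_L=4L+O(1)$ and $Z_LM_L(0)=2L+O(1)$. So $M_L(0)\to1/2$. Put $Q_L=Z_L\,(M_L-M_L(0))$. Integration by parts gives
\[Q_L'(\zeta)=\frac1{1+e^{-2L-\zeta}}+\frac{13/12}{1+e^{-\zeta}}-\sum_{j\geq1}\frac{\epsilon_j}{1+e^{s_j-\zeta}}-\frac2{1+e^{L-\zeta}}.\]
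Fix $k\geq2$ and consider the rectangles
\begin{align*}
U&=\{\zeta:|\Re\zeta-x_k|<s_k/2,\ -1<\Im\zeta<\pi+1\},\\
U'&=\{\zeta:|\Re\zeta-x_k|<s_k/4,\ -\tfrac12<\Im\zeta<\pi+\tfrac12\}.
\end{align*}
The singularities of $Q_L'$ stay away from $\overline U$. Hence $Q_L$ and $M_L$ continue analytically to a neighborhood of $\overline U$. Since $Q_L(0)=0$, the functions $Q_L$ converge uniformly there to a function $Q$ with
\[Q'(\zeta)=1+\frac{13/12}{1+e^{-\zeta}}-\sum_{j\geq1}\frac{\epsilon_j}{1+e^{s_j-\zeta}}.\]
On the segment $U\cap\{\Im\zeta=\pi\}$, the derivative $Q'$ is real and $\Im Q_L=\Im Q=\pi b_k$.

The function $\ell$ is analytic in a complex neighborhood of $1/2$, and $M_L\to1/2$ uniformly on $U$. For large $L$, put $c_L=\ell(M_L(0))\in\R$ and
\[H_L(\zeta)=\zeta+\ell(M_L(\zeta))-c_L=\zeta+Z_L^{-1}\Psi_L(\zeta),\qquad\zeta\in U.\]
Then $\Psi_L\to\ell'(1/2)\,Q$ uniformly on $U$. Let $\omega_L$ be the inverse of $H_L$ given by Lemma \ref{local}. The map $H_L$ is real on $U\cap\R$, so \eqref{Sid} shows that
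\[M_{\kappa_L}(z+c_L)=M_L(\omega_L(z))\]
for $z$ in a real interval. By the identity theorem, this holds on $U'\cap\{\Im z<\pi\}$. Therefore $\widetilde\kappa_L$ has an analytic density $q_L$ near $x_k+c_L$. Lemma \ref{local} (2), applied to the functions $Q_L$, gives for $|x-x_k|<s_k/4$
\begin{equation}\label{expand2}
Z_L\,q_L(x+c_L)=\frac1\pi\Im Q_L(\omega_L(x+i\pi))=b_k+\frac{\ell'(1/2)\,b_k}{Z_L}\,W(x)+o(Z_L^{-1}),
\end{equation}
where $W(x)=-Q'(x+i\pi)$. Recall that $\ell'(1/2)>0$. Next,
\[W'(x)=\frac{13/12}{4\sinh^2(x/2)}-\sum_{j\geq1}\frac{\epsilon_j}{4\sinh^2((x-s_j)/2)}.\]
By \eqref{dist} and the inequality $|\sinh x|\geq|x|$, we have $x_k^2W'(x_k)\geq\frac{13}{12}-\frac4{12}-o(1)$ as $k\to\infty$. Thus $W'(x_k)>0$ for all large $k$.

The shift $c_L$ does not depend on $k$, and $b_k>b_{k-1}$. So Step 4 of the preceding proof applies, with \eqref{expand2} in place of \eqref{expand}, and gives $N(\widetilde\kappa_L)\to\infty$. Point masses have property (U) because they act on $\widetilde\nu$ by translation.\qed

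\subsection{The unit circle}
We use a standard criterion. Let $\psi$ be analytic near the disc $|\xi|\leq r$, and suppose that $\psi'$ has no zeros in this disc and
\begin{equation}\label{convex}
\Re\Bigl(1+\frac{\xi\psi''(\xi)}{\psi'(\xi)}\Bigr)\geq0,\qquad|\xi|=r.
\end{equation}
Then $\theta\mapsto\Re\psi(re^{i\theta})$ is unimodal on $\T$. Indeed, its derivative is $\Re(i\xi\psi'(\xi))$ with $\xi=re^{i\theta}$, and the argument of $i\xi\psi'(\xi)$ is nondecreasing in $\theta$ and gains exactly $2\pi$ over a period.

The next lemma is classical in the theory of functions convex in one direction, which goes back to Robertson \cite{Ro}. The optimal radius for preserving convexity in one direction is $\sqrt2-1$, by Ruscheweyh and Salinas \cite{RS}. A smaller radius is enough for us, and we include the short proof.

\begin{lem}\label{robertson}
Let $\nu\in\PP_\T$ be unimodal and different from the Haar measure. Then $\psi_\nu'$ has no zeros in the unit disc, so that $m_1(\nu)\neq0$, and $|\psi_\nu''/\psi_\nu'|\leq7$ for $|\xi|\leq1/2$. Moreover, $P_y*\nu$ is unimodal whenever $e^{-y}\leq2-\sqrt3$.
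\end{lem}

\begin{proof}
We first show that, for some $\alpha,\beta\in\R$, the function
\[q(\xi)=ie^{i(\alpha+\beta)/2}(1-e^{-i\alpha}\xi)(1-e^{-i\beta}\xi)\,\psi_\nu'(\xi)\]
has nonnegative real part in the unit disc. Suppose that $\nu$ has a smooth density $p$, which is nondecreasing on $(\alpha,\beta)$ and nonincreasing on $(\beta,\alpha+2\pi)$. For $\xi=e^{i\theta}$ we have $p'(\theta)=2\Re(i\xi\psi_\nu'(\xi))$, and therefore
\[\Re q(\xi)=2\sin\frac{\theta-\alpha}2\,\sin\frac{\beta-\theta}2\;p'(\theta)\geq0.\]
The claim follows from the minimum principle. A general unimodal $\nu$ is a weak limit of such measures: approximate it by unimodal step densities and round off the steps. The claim passes to the limit along a subsequence on which $\alpha$ and $\beta$ converge.

Since $\nu$ is not the Haar measure, $q$ is either a nonzero constant or has strictly positive real part. In both cases $q$ has no zeros, and the Schwarz--Pick lemma gives $|q'/q|\leq2/(1-r^2)$ for $|\xi|=r$. Logarithmic differentiation now yields
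\[\Bigl|\frac{\psi_\nu''}{\psi_\nu'}\Bigr|\leq\frac2{1-r^2}+\frac2{1-r},\qquad\Re\Bigl(1+\frac{\xi\psi_\nu''}{\psi_\nu'}\Bigr)\geq1-\frac{2r}{1-r^2}-\frac{2r}{1+r}=\frac{1-4r+r^2}{1-r^2}.\]
The first bound is at most $7$ for $r\leq1/2$. The second gives \eqref{convex} for $r\leq2-\sqrt3$, and \eqref{poisson} completes the proof.
\end{proof}

\pf{powers} Put $a=m_1(\mu)$. Then $|a|<1$, because $\mu$ is nondegenerate. If $a=0$, then $\mu^{\boxtimes n}$ is the Haar measure for $n\geq2$, so we assume that $a\ne0$. Suppose that for infinitely many $n$ there is a unimodal $\nu_n$ such that $\kappa_n=\mu^{\boxtimes n}\boxtimes\nu_n$ is not unimodal. No such $\nu_n$ is the Haar measure, so Lemma \ref{robertson} applies to it. For large $n$ and $|\zeta|<3$, put
\[H_n(\zeta)=\zeta\bigl[a\,\Sigma_\mu(\eta_{\nu_n}(a^n\zeta))\bigr]^n,\qquad g_n(\zeta)=\frac{\psi_{\nu_n}(a^n\zeta)}{a^n\,m_1(\nu_n)}.\]
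Since $|\eta_{\nu_n}(\xi)|\leq|\xi|$, the expression in brackets is $1+O(|a|^n)$, and so $H_n\to\id$ uniformly. We also have $g_n(0)=0$, $g_n'(0)=1$, and $|g_n''/g_n'|\leq7|a|^n$. Hence $g_n\to\id$ uniformly as well.

Let $\omega_n$ be the inverse of $H_n$ on $|\zeta|<2$ given by Lemma \ref{local} (1). It satisfies $\omega_n(0)=0$. By \eqref{Sigid},
\[\psi_{\kappa_n}=a^n\,m_1(\nu_n)\;g_n\circ\omega_n\]
near $0$. This continues $\psi_{\kappa_n}$ analytically to $|\zeta|<2$, where $g_n\circ\omega_n\to\id$ uniformly. For large $n$, the derivative $\psi_{\kappa_n}'$ therefore has no zeros in the closed unit disc, and \eqref{convex} holds with $r=1$. So the density $1+2\Re\psi_{\kappa_n}(e^{i\theta})$ of $\kappa_n$ is unimodal, a contradiction.\qed

\addvspace{0.1in}

Lemma \ref{robertson} covers large $y$. For small $y$, the Poisson integral of a unimodal measure need not be unimodal. However, its low sublevel sets are connected, and this is true for every measure.

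\begin{lem}\label{low}
Let $y>0$ satisfy $e^{-y}\geq2-\sqrt3$, and let $c\leq y/2$. Then for every $\nu\in\PP_\T$, the set $\{\theta\in\T:(P_y*\nu)(\theta)\leq c\}$ is connected or empty.
\end{lem}

\begin{proof}
Put $\tau=\tanh(y/2)$ and $\sigma=\tau+\tau^{-1}=2\coth y$. The hypothesis on $y$ means that $\tau^2\leq1/3$. The kernel $P=P_y$ takes values in $[\tau,\tau^{-1}]$, and direct differentiation gives
\begin{align*}
P''&=-P+\tfrac32\sigma P^2-2P^3\\
&=\tfrac12\bigl[\sigma-(\sigma^2-2)P\bigr]+2(P-\tau)(\tau^{-1}-P)(P+\sigma/4).
\end{align*}
The last product is nonnegative. So every function $u=P_y*\nu$ with $\nu\in\PP_\T$ satisfies $u''\geq\frac12[\sigma-(\sigma^2-2)u]$. In particular,
\begin{equation}\label{cvx}
u''(\theta)>0\qquad\text{whenever}\qquad u(\theta)<c_*=\frac\sigma{\sigma^2-2}=\tau\,\frac{1+\tau^2}{1+\tau^4}.
\end{equation}
Using $\tau^2\leq1/3$, we find
\[\frac y2=\sum_{j\geq0}\frac{\tau^{2j+1}}{2j+1}\leq\tau\Bigl(1+\frac{\tau^2}{3(1-\tau^2)}\Bigr)\leq\tau\Bigl(1+\frac{\tau^2}2\Bigr)<c_*,\]
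the last inequality being equivalent to $2\tau^2+\tau^4<1$. Thus $c<c_*$.

Suppose that $u\leq c$ at two distinct points. After a rotation, these points are $\pm\theta_0$ with $0<\theta_0\leq\pi/2$. It suffices to show that $u\leq c$ on $[-\theta_0,\theta_0]$. The inequality between the arithmetic and harmonic means gives
\[\frac{P(\theta_0-s)+P(-\theta_0-s)}2\geq\frac{\sinh y}{\cosh y-\cos\theta_0\cos s}\geq\frac{\sinh y}{\cosh y+\cos\theta_0}.\]
Integrating against $\nu$, we see that the right side is at most $c$. Hence $u_0=P_y*\delta_\pi$ satisfies $u_0\leq c$ on $[-\theta_0,\theta_0]$.

For $0\leq\vartheta\leq1$, the function $u_\vartheta=\vartheta u+(1-\vartheta)u_0$ is the Poisson integral of a probability measure, and $u_\vartheta(\pm\theta_0)\leq c$. Its maximum over $[-\theta_0,\theta_0]$ depends continuously on $\vartheta$ and is at most $c$ for $\vartheta=0$. If this maximum exceeded $c$ for $\vartheta=1$, then it would lie in $(c,c_*)$ for some $\vartheta$. It would then be attained at an interior point, contrary to \eqref{cvx}.
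\end{proof}

\pf{four} Let $t\geq4$ and let $\nu$ be unimodal. We may assume that $\nu$ is not the Haar measure, so that $m_1(\nu)\neq0$. By Example \ref{exUBM} and \eqref{level}, it suffices to show that the set
\[\{\theta\in\T:f(\theta)>y\}=\{\theta\in\T:(P_y*\nu)(\theta)>2y/t\}\]
is connected or empty for every $y>0$. If $e^{-y}\leq2-\sqrt3$, this follows from Lemma \ref{robertson}. Otherwise, since $2y/t\leq y/2$, Lemma \ref{low} shows that the complement of this set is connected or empty. On the circle, the same is then true of the set itself. Thus $\lambda_t$ has property (U).

Now let $0<t<4$ and $n\geq1$. The function
\[B(\theta)=\frac2t-\frac1{1-\cos\theta}\]
is strictly increasing on $(0,\pi)$, and $B(\pi)>0$. Choose $0<a_0<a_1<\dots<a_{n+1}<\pi$ with $B(a_0)>0$. Define a nondecreasing step function $\chi$ on $(0,2\pi)$ as follows. It vanishes on $(0,a_0)$. On $(a_j,a_{j+1})$ it equals the value of $B$ at the midpoint of this interval. It keeps its last value on $(a_{n+1},2\pi)$. Then $\chi-B$ is positive on the left half of each $(a_j,a_{j+1})$ and negative on the right half. So there are continuity points $u_0<v_1<u_1<\dots<v_n<u_n$ of $\chi$ in $(0,\pi)$ such that
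\[\chi(v_j)>B(v_j),\qquad\chi(u_j)<B(u_j).\]
For small $y>0$, consider the probability measure
\[\nu^y=(1-y\bar\chi)\,\delta_{2\pi}+y\,\chi(\theta)\,\frac{d\theta}{2\pi},\qquad\bar\chi=\int_0^{2\pi}\chi(\theta)\,\frac{d\theta}{2\pi}.\]
At each continuity point $\theta\in(0,2\pi)$ of $\chi$,
\[\lim_{y\to0^+}\frac{(P_y*\nu^y)(\theta)}y=\frac1{1-\cos\theta}+\chi(\theta)=\frac2t+\chi(\theta)-B(\theta).\]
Hence we can fix $y>0$ such that, for $\nu=\nu^y$ and all $j$,
\[(P_y*\nu)(v_j)>\frac{2y}t>(P_y*\nu)(u_j).\]
These inequalities persist if the atom of $\nu^y$ is spread uniformly over a sufficiently short interval $(2\pi-\varepsilon,2\pi)$. The resulting measure $\nu$ has a nonconstant nondecreasing density on $(0,2\pi)$. So it is unimodal, and $m_1(\nu)\ne0$ by Lemma \ref{robertson}. By \eqref{level}, $f(v_j)>y>f(u_j)$ for all $j$. In view of Example \ref{exUBM}, the points $h(u_j)$ and $h(v_j)$ show that $N(\lambda_t\boxtimes\nu)\geq n$.\qed

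\subsection{Unimodality at large times}\indent\par
\pf{constant} By scaling, we may assume that $D=1$. Suppose that $\gamma_t\boxplus\nu$ is not unimodal. We will show that $t<1$.

In the notation of Example \ref{exBM}, there are points $z_1<z_2<z_3$ in $\R$ and a level $y$ with $f(z_2)<y<\min\{f(z_1),f(z_3)\}$. Put $r=y^2$ and
\[K(x)=\int_\R\frac{d\nu(s)}{(x-s)^2+r}.\]
By \eqref{level}, the minimum of $K$ over $[z_1,z_3]$ is attained at an interior point and is less than $1/t$. After a translation, this point is $0$. Thus $K'(0)=0$, $K''(0)\geq0$, and $K(0)<1/t$.

Let $X$ be a random variable whose law is proportional to $(s^2+r)^{-2}\,d\nu(s)$, and put $v=E[X^2]$. In terms of $X$,
\[E[X]=0,\qquad E\Bigl[\frac{3X^2-r}{X^2+r}\Bigr]\geq0,\qquad K(0)=\frac{E[X^2+r]}{E[(X^2+r)^2]}.\]
The function $x\mapsto(3x-r)/(x+r)$ is concave on $[0,\infty)$, so Jensen's inequality gives $r\leq3v$.

The variable $X$ takes values in an interval of length $1$, and hence $v\leq1/4$. For an independent copy $X'$ we have $E[(X-X')^4]\leq E[(X-X')^2]$, which is the known moment bound $E[X^4]+3v^2\leq v$. Therefore
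\[E[(X^2+r)^2]\leq v+r\Bigl(r+2v-\frac{3v^2}r\Bigr)\leq v+4vr\leq v+r=E[X^2+r].\]
So $1\leq K(0)<1/t$, as required.

For $\nu=(\delta_{-1}+\delta_1)/2$ we have $D^2=4$, and $\gamma_t\boxplus\nu$ is unimodal if and only if $t\geq4$, by \cite[Example 2.1]{HU1}. Hence the constant cannot be lowered.\qed

\end{document}
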